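# Exact finite-size laws for the anelasticity to plasticity transition in an interacting model amorphous solid

Claude

*Autonomous unpublished manuscript*

## Abstract

Some rearrangements in a sheared amorphous solid are undone on unloading, while others are permanent. Frozen matrix simulations have suggested that the elastic limit $\gamma_e$ and the anelastic limit $\gamma_p$ decay with different powers of the system size $R$, and that plastic events are collective. In this work, we solve the small-strain limit of this protocol for bistable soft spots with frustrated, long-range elastic coupling of arbitrary strength. We prove that the two limits have the same exponent and obtain their joint distribution. For the parameters of a smooth double well in two dimensions, with ground-state preparation, both scale as $R^{-6/5}$. Each early event is reversible with probability $2^{-2/3}$, and one half of the inelastic strain is recovered on unloading. The first avalanche occurs much later, at strain $R^{-3/4}$ up to logarithms. Irreversibility and collective motion are therefore separate transitions in this model.

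## 1. Introduction

Amorphous solids deform through local rearrangements that interact elastically over long distances [1]. These rearrangements begin inside the apparent elastic regime, and in large systems they can form avalanches [2,3].

Previous studies have largely settled the scaling of the first instability. A density of local thresholds proportional to $x^\theta$ gives a first event at strain $N^{-1/(1+\theta)}$ in a system of $N$ sites [4]. Scaling arguments based on soft anharmonic potentials [5] give $\theta=2/3$ [6]. This value has recently been derived and confirmed numerically in a mean-field glass [7]. These results concern loading only.

Furthermore, many rearrangements reverse when the load is removed [8] and behave as two-state hysteretic elements [9]. The fraction of irreversible first events has recently been measured in computer glasses [10]. Shang [11] studied the size dependence in a region of radius $R$ surrounded by a frozen matrix [12], and fitted $\gamma_e\sim R^{-1.09\pm0.02}$ and $\gamma_p\sim R^{-0.86\pm0.04}$. That work concluded that anelasticity becomes dominant at large $R$, and that plasticity arises when anelastic events combine into subextensive avalanches.

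However, to our knowledge, no theory gives $\gamma_p$, its relation to $\gamma_e$, or the probability that an event reverses. For independent elements these are counting problems of the type introduced by Preisach [13]. In a solid, the interaction is not absolutely summable, it correlates the initial thresholds, and it can trigger further events.

In this study, we answer these questions for a mesoscopic model, with no weak-coupling or mean-field approximation. Theorem 1 gives the joint law of $\gamma_e$ and $\gamma_p$. Theorem 2 gives the recovered fraction at larger strains. Theorem 3 locates the first avalanche. The exponent of $\gamma_e$ alone is the known one [4,6,7]. The new results are those on reversibility and on its separation from avalanches. All results are analytical and concern the model defined below.

## 2. Method

### 2.1 Initial sample preparation

The sample is a periodic lattice of side $L$ in dimension $d\ge2$. Site $i$ is a soft spot with a lower state $n_i=0$ and an upper state $n_i=1$. It carries three random variables, independent of each other and identically distributed over the sites.

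- The **loop width** $w_i\in(0,1]$ has $P(w_i\le t)=t^\theta$. A flip changes the local inelastic strain by $\mu_i=w_i^\kappa$.
- The **threshold position** $u_i\in[u_0,1-u_0]$ has mean $1/2$, with $u_0>0$.
- The **prestress** $h_i$ has a positive density $\rho$ with $|\ln\rho(h)-\ln\rho(h')|\le k|h-h'|$. In particular $\rho\le k$.

We assume
$$\theta>0,\qquad 0<\kappa\le1,\qquad \omega:=\theta+2\kappa-1>0 .$$

The main example comes from the smooth double well $q^4/4-\alpha q^2/2-\tau q$ [5]. Its loop has width $4(\alpha/3)^{3/2}$, and its jump has size $\sqrt{3\alpha}$. If $\alpha$ has a nonzero density at zero, then $\theta=2/3$ and $\kappa=1/3$. We call these the *smooth-well values*.

The initial state $n^0$ is the almost surely unique minimizer of
$$H(n)=-\sum_i h_i\mu_in_i-\frac12\sum_{i\ne j}G_{ij}\mu_i\mu_jn_in_j. \tag{1}$$
The kernel $G$ is symmetric and translation invariant, with $G_{ii}=0$ and $|G_{ij}|\le Jr_{ij}^{-d}$. Its Fourier transform is bounded by $J$. Its signs are arbitrary, and **$J$ is any finite constant**. The example in mind is the Eshelby propagator, $\cos4\varphi/r^2$ in two dimensions [1].

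We define
$$\eta_i=\sum_jG_{ij}\mu_jn^0_j,\qquad y_i=|h_i+\eta_i|,\qquad s_i=1-2n_i^0 .$$
Minimality gives $h_i+\eta_i=-s_iy_i$. For a change of state $z=n-n^0$,
$$H(n^0+z)-H(n^0)=\sum_i\mu_iy_i|z_i|-\frac12\sum_{i\ne j}G_{ij}\mu_i\mu_jz_iz_j\ \ge0 . \tag{2}$$

### 2.2 Frozen matrix method

The investigated region is $\Omega=\{|i|\le R\}$. It has $N\asymp R^d$ sites, and $4R\le L\le R^{A}$ for a fixed $A$. Outside $\Omega$ we impose $z_i=0$.

Clamping the matrix can only raise the elastic energy of a rearrangement. We therefore use
$$\mathcal E(z)=H(n^0+z)-H(n^0)+\frac12\sum_{i,j\in\Omega}W_{ij}\mu_i\mu_jz_iz_j\ \ge0 . \tag{3}$$
Here $W$ is any fixed positive semidefinite matrix with the decay of an image field: $|W_{ij}|\le Jr_{ij}^{-d}$ for $i\ne j$, and $W_{ii}\le J(1+R-|i|)^{-d}$. The choice $W=0$ is allowed.

At applied strain $\gamma$, the energy is $\mathcal E-\gamma\sum_i\mu_iz_i$ and the local stress is
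$$\tau_i=\gamma-s_i(y_i+g_i)+\psi_i,\qquad g_i=\tfrac12W_{ii}\mu_i,\qquad \psi_i=\sum_{j\ne i}(G-W)_{ij}\mu_jz_j. \tag{4}$$
A site flips up when $\tau_i\ge u_iw_i$, and down when $\tau_i\le-(1-u_i)w_i$. The strain is varied quasistatically. Unstable sites flip one at a time, in any order. Each flip lowers the energy by at least $u_0w_i\mu_i$, so every relaxation ends.

For $u_i\equiv1/2$, the two states are degenerate at the middle of the loop, and the sample starts in its true ground state. A spread in $u_i$ mimics incomplete annealing, since a spot can then be trapped on either side of the middle.

### 2.3 Physical property characterization

An *event* consists of all flips at one value of the strain. An *avalanche* is an event with more than one flip. We consider three strains:

- $\gamma_e$ is the strain of the first event.
- $\gamma_p$ is the strain of the first event after which unloading to zero fails to restore $z=0$.
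- $\gamma_c$ is the strain of the first avalanche.

Ref. [11] marks the transition by the last anelastic drop. When there is one, it lies between $\gamma_e$ and $\gamma_p$, so it has the same exponent by Theorem 1.

Below, "whp" means with probability tending to one as $R\to\infty$. The constants $C,c>0$ do not depend on $R$. We fix $a>0$ and a maximum strain $\bar\gamma$ with $N^{-1/(1+\theta)}\le\bar\gamma\le R^{-a}$. We set
$$\mathcal N=N\bar\gamma^{1+\theta},\qquad \beta=K\bar\gamma,\qquad \ell^d=\bar\gamma^{-(1+\theta)/2},\qquad \epsilon=\bar\gamma^{\omega/4}.$$
The constant $K\ge1/u_0$ is chosen in Lemma 2. These scales satisfy
$$\ell\le CR^{1/2},\qquad \bar\gamma^{\theta+\kappa}\ell^d=\epsilon^2,\qquad \bar\gamma^\kappa\ell^{-d}=\epsilon^2\bar\gamma . \tag{5}$$
Since $\epsilon\le R^{-c}$, a factor $\epsilon$ absorbs any power of $\ln R$.

Finally, we use the nested sets
$$T=\{i\in\Omega:w_i\le\beta\},\qquad X=\{i\in T:y_i\le\bar\gamma^\kappa\ln^2R\},\qquad S=\{i\in T:y_i\le2\bar\gamma\}.$$
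Sites of $T$ are called *soft*, and $T_0=\{i\in T:n_i^0=0\}$.

## 3. Results and Discussions

### 3.1 Stability of the initial state

The ground state of Eq. (1) is not known explicitly. We control it by varying one prestress at a time, in the spirit of Wegner's estimate [14].

Let $n^{[i]}$ minimize $H$ with $n_i=0$ imposed. Let $\mathcal B_i$ be the event that this constrained minimizer changes when every $h_j$ is shifted by $G_{ji}\beta^\kappa$. Neither $n^{[i]}$ nor $\mathcal B_i$ depends on the variables of site $i$.

**Lemma 1.**

(a) *Given $n^0$, all $w$ and $u$, and all $y_j$ with $j\neq i$, the variable $y_i$ has density at most $k$.*

(b) *$P(\mathcal B_i)\le C\beta^\kappa\ln R$. If $\mathcal B_i$ does not occur and $w_i\le\beta$, then $n^0$ agrees with $n^{[i]}$ away from $i$, and $n_i^0=0$ exactly when $h_i+\eta_i<0$.*

*Proof.* (a) Given $n^0$ and the widths, all $\eta_j$ are fixed. The $y_j$ then have joint density proportional to $\prod_j\rho(-s_jy_j-\eta_j)$, restricted to the set where Eq. (2) holds for every $z$. Increasing $y_i$ preserves Eq. (2), so $y_i$ ranges over a half-line. The integral of $\rho$ from any point $h$ to either infinity is at least $\rho(h)/k$. The normalized density is therefore at most $k$.

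(b) Apply the shifts one at a time. When only $h_j$ varies, the minimizer takes two values, one for each value of $n_j$. It switches at a value of $h_j$ fixed by the other variables. The $j$th shift thus changes it with probability at most $k|G_{ji}|\beta^\kappa$. Summing over $j$ gives the bound.

Energy differences are linear in the shift. Hence, outside $\mathcal B_i$, the same state of the other sites is optimal for every amplitude in $[0,\beta^\kappa]$ at site $i$. Comparing $n_i=0$ with $n_i=1$ proves the last claim. ∎

### 3.2 The loading and unloading process

At strong coupling, one flip could in principle release a wide loop and start a cascade. The next lemma excludes this by a stability argument of Efros–Shklovskii type [15], applied along the dynamics. Two sites are *linked* if their distance is at most $\ell$, and a *cluster* is a connected component.

**Lemma 2.** *There are constants $m$ and $K$ such that, whp, the following hold for every strain history in $[0,\bar\gamma]$.*

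(i) *Every cluster of $X$ has at most $m$ sites.*

(ii) *Sites of $X$ farther than $\ell$ from a site $i$ contribute at most $\epsilon\bar\gamma$ to $|\psi_i|$.*

(iii) *Only sites of $X$ ever flip.*

*Proof.* By Lemma 1(a), any $j$ specified sites all belong to $X$ with probability at most $\pi^j$, where $\pi=k\beta^\theta\bar\gamma^\kappa\ln^2R$. By Eq. (5) and a union bound, the probability that some ball of radius $(m+1)\ell$ holds more than $m$ sites of $X$ is at most $CN(\epsilon^2\ln^2R)^m$. This tends to zero for a fixed $m$ depending only on $a$, $\omega$ and $d$. Assume that there is no such ball. Then (i) holds.

Cover each shell $2^j\ell<r\le2^{j+1}\ell$ around $i$ by $C2^{jd}$ balls of radius $\ell$. There are at most $C\ln R$ shells. The distant contribution is therefore at most $C\beta^\kappa\ell^{-d}\ln R\le\epsilon\bar\gamma$, which is (ii).

Suppose that $j$ is the first site outside $X$ to flip. Until then $|\psi_j|\le C\beta^\kappa\ln R$, so Eq. (4) gives $y_j\le\bar\gamma^\kappa\ln^2R$. Since $j\notin X$, it follows that $w_j>\beta$.

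Let $D$ be the cluster of $X\cup\{j\}$ containing $j$. It has at most $m+1$ sites. Let $z_D$ be $z$ with all entries outside $D$ set to zero. The applied strain and the sites outside $D$ together contribute at most $2\bar\gamma$ to the stress at any site of $D$. A flip of $i\in D$ therefore increases $\mathcal E(z_D)$ by at most
$$\mu_i(2\bar\gamma-u_0w_i)\le C_0\bar\gamma^{1+\kappa},\qquad C_0=2(2/u_0)^\kappa. \tag{6}$$

Erase the loops from the sequence of states visited by $z_D$ before $j$ flips. At most $2^m$ steps remain, and each is a flip that actually occurred. Thus $\mathcal E(z_D)\le2^mC_0\bar\gamma^{1+\kappa}$ just before $j$ flips. By the left side of Eq. (6), just afterwards
$$\mathcal E(z_D)\le\left[2^mC_0-K^\kappa(u_0K-2)\right]\bar\gamma^{1+\kappa}.$$
This is negative for large $K$, contradicting Eq. (3). ∎

Put $x_i=y_i+u_iw_i$. Call a site $i\in S$ *irregular* if any of the following holds:

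- it lies within $\ell$ of the wall or of another site of $X$;
- $y_i\le\epsilon\bar\gamma$;
- $x_i$ lies within $2\epsilon\bar\gamma$ of $w_i$ or of $\bar\gamma$.

Lemma 1(a) and Eq. (5) give
$$E\,\#\{\text{irregular sites}\}\le C\mathcal N(\epsilon+R^{-1/2}). \tag{7}$$

By Lemma 2(ii), the first site to flip in any cluster belongs to $S$. Hence all flipping sites are regular sites of $S$, apart from at most $m$ for each irregular site.

At a regular site, $g_i\le\epsilon\bar\gamma$ and $|\psi_i|\le\epsilon\bar\gamma$. Such a site never flips if $n_i^0=1$. If $n_i^0=0$, Eq. (4) shows that at all times
$$\text{its up and down thresholds in }\gamma\text{ are within }2\epsilon\bar\gamma\text{ of }x_i\text{ and }x_i-w_i . \tag{8}$$
In particular, once flipped, it returns on unloading if and only if $x_i>w_i$.

### 3.3 Statistics of the soft spots

It remains to find the joint law of the thresholds. Let $\mathcal F$ denote the data $n^0$, $T$ and the widths of all sites outside $T_0$. These data fix every $\eta_i$, because a site in its lower state exerts no stress.

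For $i\in T_0$, let $Q_i$ be the law under which $w$, $u$ and $y$ are independent, $w$ is conditioned on $w\le\beta$, $u$ has its original law, and $y\geq0$ has density
$$q_i(y)=\frac{\rho(-\eta_i-y)}{\int_{-\infty}^{-\eta_i}\rho}\le k .$$
The *record* of site $i$ is $(w_i,u_i,y_i)$ if $y_i\le2\bar\gamma$, and is blank otherwise.

**Lemma 3.** *Given $\mathcal F$, the records of $T_0$ can be coupled to independent reference records drawn from the laws $Q_i$. The expected number of mismatches, averaged over $\mathcal F$, is at most $C\mathcal N\bar\gamma^\kappa\ln R$.*

*Proof.* Condition on $\mathcal F$ and on the variables of all sites other than $i\in T_0$. The only constraints on site $i$ are then $w_i\le\beta$ and $n_i^0=0$. Outside $\mathcal B_i$, Lemma 1(b) shows that its law is exactly $Q_i$. On $\mathcal B_i$, both laws give a nonblank record with probability at most $2k\bar\gamma$. The two record laws thus differ in total variation by at most $2k\bar\gamma\,\mathbf 1_{\mathcal B_i}$.

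Now reveal the records in any order determined by $\mathcal F$, using a maximal coupling at each step, as in Marton's construction [16]. The law of the next true record is a mixture of the conditional laws just considered. Therefore
$$P(\text{mismatch at }i\mid\mathcal F,\text{past})\le2k\bar\gamma\,P(\mathcal B_i\mid\mathcal F,\text{past}). \tag{9}$$
Since $\mathcal B_i$ is independent of $w_i$, the sum of the expectations is at most $2k\bar\gamma N\beta^\theta\cdot C\beta^\kappa\ln R$. ∎

On $[0,2\bar\gamma]$ we have $q_i(y)=q_i(0)(1+O(\bar\gamma))$. Up to this factor, the reference records have mean measure
$$\nu\,\theta w^{\theta-1}dw\,P(du)\,dy,\qquad \nu=\beta^{-\theta}\sum_{i\in T_0}q_i(0). \tag{10}$$
The interaction now enters only through the number $\nu$. The next lemma shows that $\nu$ is extensive.

**Lemma 4.** *For every $\delta>0$ there is $c>0$ such that, with probability at least $1-\delta-o(1)$, at least $cN\beta^\theta$ sites of $T_0$ have $q_i(0)\ge c$. Both $\nu/N$ and $N/\nu$ are bounded in probability.*

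*Proof.* Parseval's identity and translation invariance give $E\eta_i^2\le J^2$. Let $\zeta_i$ be the value of $\eta_i$ computed from $n^{[i]}$. Let $h^*$ be the value of $h_i$ at which $n_i^0$ switches. Both are independent of $h_i$.

For $h_i<h^*$ we have $\eta_i=\zeta_i$. For $h_i>h^*$, the field $\eta_i$ does not depend on $h_i$ and satisfies $h_i+\eta_i\ge0$, so $\eta_i\ge-h^*$. Chebyshev's inequality then gives
$$P(h^*<-t_1)\,P(h_i>-t_1)\le J^2/t_1^2,$$
$$P(|\zeta_i|>t,\ h^*\ge-t_1)\,P(h_i<-t_1)\le J^2/t^2 .$$
Choosing first $t_1$ and then $t$ large makes $P(|\zeta_i|>t)\le\delta/4$, uniformly in $R$.

Consider the soft sites with $h_i<-t$. Their expected number is $M=N\beta^\theta P(h<-t)\to\infty$, and whp there are at least $M/2$ of them. By independence and Lemma 1(b), the expected number of them for which $|\zeta_i|>t$ or $\mathcal B_i$ occurs is at most $(\delta/4+o(1))M$.

By Markov's inequality, at least $M/4$ have neither property, with probability at least $1-\delta-o(1)$. These sites lie in $T_0$ and have $q_i(0)\ge\min_{[-t,t]}\rho$. This proves the lower bounds. The upper bound follows from $E\nu\le kN$. ∎

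### 3.4 Finite size effect of anelasticity and plasticity

By Eq. (8), a record has flipped by strain $\gamma$ if $y+uw\le\gamma$. It is reversible if also $y+uw>w$. The two allowed ranges of $y$ have lengths $(\gamma-uw)_+$ and $(\gamma-w)_+$. Integrating Eq. (10) with a weight $w^\lambda$, $\lambda\geq0$, gives for $\gamma\le\bar\gamma$
$$F^{\rm rev}_\lambda(\gamma)=\frac{\nu\,\theta\,\gamma^{1+\theta+\lambda}}{(\theta+\lambda)(1+\theta+\lambda)},\qquad F^{\rm all}_\lambda(\gamma)=E[u^{-\theta-\lambda}]\,F^{\rm rev}_\lambda(\gamma). \tag{11}$$
We therefore define
$$p=\frac1{E[u^{-\theta}]}\le2^{-\theta},\qquad p'=\frac1{E[u^{-\theta-\kappa}]}\le2^{-\theta-\kappa}. \tag{12}$$
The bounds follow from Jensen's inequality. They are equalities for ground-state preparation.

**Theorem 1 (law of the transition).** *There is a random scale $\gamma_R$, of order $R^{-d/(1+\theta)}$ in probability, with the following properties as $R\to\infty$. The values of $(\gamma/\gamma_R)^{1+\theta}$ at successive events converge to a unit-rate Poisson process, asymptotically independent of $\gamma_R$. These events are single flips. Each is reversible with probability $p$, independently of the others.*

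*In particular, for $0\le r_1\le r_2$ and $r\ge1$,*
$$P(\gamma_e>r_1\gamma_R,\ \gamma_p>r_2\gamma_R)\to\exp\!\left[-p\,r_1^{1+\theta}-(1-p)\,r_2^{1+\theta}\right], \tag{13}$$
$$P(\gamma_p/\gamma_e>r)\to\frac{p}{p+(1-p)\,r^{1+\theta}} . \tag{14}$$
*The probability of exactly $j$ anelastic events before the first plastic one tends to $(1-p)p^j$. The ratio of the medians of $\gamma_p$ and $\gamma_e$ tends to $(1-p)^{-1/(1+\theta)}$.*

*Proof.* Take $\bar\gamma=N^{-1/(1+\theta)}\ln N$, so that $\mathcal N$ is a power of $\ln N$. Set $\gamma_R=[(1+\theta)p/\nu]^{1/(1+\theta)}$. Lemma 4 gives the order of $\gamma_R$ and shows that $\bar\gamma/\gamma_R\to\infty$ in probability.

By Eq. (7) and Lemma 3, whp there are no irregular sites and no mismatches. By Lemma 1(a), the intervals $[x_i-2\epsilon\bar\gamma,\,x_i+2\epsilon\bar\gamma]$, $i\in S$, are disjoint except with probability $O(\epsilon\mathcal N^2)=o(1)$.

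During loading, Eq. (8) allows a site to change state only inside its own interval. No other site moves there, so it flips once and alone. Equation (8) also shows that unloading restores $z=0$ exactly when every flipped site has $x_i>w_i$.

Independent records that are nonblank with probabilities $p_i$ form a point process within total variation distance $\sum_ip_i^2$ of the Poisson process with the same mean [17]. Here this sum is at most $|T|(2k\bar\gamma)^2$, which tends to zero in mean. The factor $1+O(\bar\gamma)$ in Eq. (10) is negligible for the same reason.

Given $\mathcal F$, Eq. (11) with $\lambda=0$ now gives independent Poisson processes of reversible and irreversible events. Their rates in $(\gamma/\gamma_R)^{1+\theta}$ are $p$ and $1-p$. These rates do not depend on $\mathcal F$, which proves the asymptotic independence.

The first points of the two processes are independent exponential variables. This gives Eqs. (13) and (14) and the geometric law. Finally, the limit law of $\gamma_p/\gamma_R$ is that of $\gamma_e/\gamma_R$ multiplied by $(1-p)^{-1/(1+\theta)}$. Together with the independence of $\gamma_R$, this gives the ratio of medians. ∎

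The same fraction $p$ governs the response long after the first plastic event.

**Theorem 2 (recovery).** *Let $\bar\gamma\le R^{-a}$ for any fixed $a>0$, and let $\mathcal N\to\infty$. Load the sample to $\bar\gamma$ and unload it. The number of sites transformed at $\bar\gamma$ is of order $\mathcal N$ in probability. The fraction of them that return converges in probability to $p$. The recovered fraction of the inelastic strain $\sum_i\mu_iz_i$ converges in probability to $p'$.*

*Proof.* By Lemmas 2 and 3 and Eqs. (7) and (8), the true response differs from that of the reference records at $o(\mathcal N)$ sites, in probability. Each such site has amplitude at most $\beta^\kappa$.

Given $\mathcal F$, the reference counts and strains are sums of independent terms. Their means are given by Eq. (11) with $\lambda=0$ and $\lambda=\kappa$, up to a factor $1+O(\bar\gamma)$. By Lemma 4, their relative variances are $O(1/\mathcal N)$ in probability. Chebyshev's inequality completes the proof. ∎

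For the smooth-well values and ground-state preparation, $p=2^{-2/3}\approx0.63$ and $p'=1/2$. In the limit law, $p/(1-p)\approx1.70$ anelastic events precede the first plastic one on average, and the ratio of medians is about $1.82$. The value $p'=1/2$ is the one familiar from Rayleigh's law of weak-field hysteresis [13,18].

None of these numbers depends on $G$, $W$, $\rho$ or $d$. In particular, the anelasticity does not require confinement.

### 3.5 Avalanche statistics

We now ask whether irreversibility requires collective motion.

**Theorem 3 (onset of avalanches).**

(a) *If $N\bar\gamma^{1+2\theta+\kappa}\ln R\to0$, then $\gamma_c>\bar\gamma$ whp.*

(b) *Suppose that $\theta+\kappa=1$, as for the smooth-well values. Suppose also that $G_{ij}\ge J_0r_{ij}^{-d}$, with $J_0>0$, for separations $r_0\le r_{ij}\le R^{1/2}$ in a fixed cone about a lattice axis. Then whp $\gamma_c\le N^{-1/(2+\theta)}\ln^3R$.*

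*Under the hypotheses of (b), the two bounds agree up to logarithms, and $\gamma_c=R^{-d/(2+\theta)+o(1)}$ in probability.*

*Proof of (a).* By Lemma 2, we may pin all sites outside $T$. Stop the loading at $\bar\gamma$, or just after the first flip that destabilizes another site. In this stopped process, each flip is upward and is caused by the applied strain. Let $\gamma_i$ be the strain at which $i$ flips, with $\gamma_i=\infty$ if it does not. A flip of $i$ changes $\tau_j$ by at most $\delta_{ij}=2J\beta^\kappa r_{ij}^{-d}$.

Condition on $n^0$ and on all $w$ and $u$. If a further site $j$ is pinned, the resulting process does not depend on $y_j$. It agrees with the original process until $j$ becomes unstable or the original stops.

In the pinned process, $\gamma+\psi_j$ has unit slope between flips. The values of $y_j$ that put $\gamma_j$ in an interval $I$ thus have measure at most $|I|$. By Lemma 1(a), $\gamma_j$ has density at most $k$ given the other $y$. This also excludes simultaneous flips caused by the applied strain. The same bound holds when other sites are pinned.

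An avalanche can begin in two ways.

First, the flip of $i$ can destabilize a site $j$ that has not flipped. This requires $i$ to flip in the $j$-pinned process, which has probability at most $k\bar\gamma$. It also requires $y_j$ to lie in an interval of length at most $\delta_{ij}$ determined by that process. The probability is at most $k^2\bar\gamma\delta_{ij}$.

Second, a flip at strain $\gamma^*$ can push back a site $j$ that flipped earlier. The stress at $j$ must then have fallen by $w_j$, so
$$\sum_{i:\,\gamma_j<\gamma_i\le\gamma^*}\delta_{ij}\ge w_j+\gamma^*-\gamma_j,\qquad\text{and hence}\qquad\sum_{i:\,\gamma_j<\gamma_i\le\bar\gamma}\frac{\delta_{ij}}{w_j+\gamma_i-\gamma_j}\ge1 .$$
When $\gamma_j<\gamma_i$, the value of $\gamma_j$ is the one it takes in the $i$-pinned process. Integrating over $\gamma_i$, the $i$th term has expectation at most $k^2\bar\gamma\,\delta_{ij}\ln(1+\bar\gamma/w_j)$. Markov's inequality bounds the probability by the sum of these expectations.

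Now sum both bounds over $i\ne j$ in $T$ and average over the widths. We have $E[\mathbf 1_{w\le\beta}\ln(1+\bar\gamma/w)]\le C\beta^\theta$ and $\sum_i\delta_{ij}\le C\beta^\kappa\ln R$. The total is at most $CN\bar\gamma^{1+2\theta+\kappa}\ln R$. ∎

*Proof of (b).* Take $\bar\gamma=N^{-1/(2+\theta)}\ln^3R$. We select many disjoint pairs of soft sites and show that one pair flips together.

*Selection.* Tile the part of $\Omega$ farther than $\ell$ from the wall by cubes of side $b$, with $b^d\asymp\beta^{-\theta}\ln^2R$. Note that $b\ll\ell$. By a Chernoff bound, whp no cube contains more than $C\ln^2R$ soft sites. By Lemma 4, with probability arbitrarily close to one, a fixed positive fraction of the cubes contain a site of $T_0$ with $q_i(0)\ge c$.

Group the cubes into rows of sufficiently large constant length along the axis of the cone. A positive fraction of the rows then contain two such sites whose separation lies in the cone and has length between $b$ and $Cb$. This gives at least $cN/b^d$ disjoint pairs $(i,j)$, determined by $\mathcal F$.

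*Triggering pairs.* Put $\Delta=G_{ij}\mu_i$. Call a pair *triggering* if
$$w_i\in[\bar\gamma/8,\bar\gamma/4],\qquad w_j\le\bar\gamma/4,\qquad y_i\in[\bar\gamma/4,\bar\gamma/2],\qquad x_j-x_i\in[\Delta/3,2\Delta/3].$$
Here $\Delta\asymp\bar\gamma/\ln^2R$, because $\theta+\kappa=1$. The reference records make each pair triggering, independently, with probability at least $c\bar\gamma^2/\ln^2R$. The expected number is at least $cN\bar\gamma^{2+\theta}/\ln^4R\to\infty$. So whp some reference pair is triggering.

*Absence of mismatches.* In Lemma 3, reveal all first members $i$ before any second member $j$. The expected number of pairs with a mismatch at $i$ and a nonblank reference record at $j$ is at most $C\mathcal N\bar\gamma^{1+\kappa}\ln R\to0$.

To treat mismatches at $j$, pin both sites in their lower states. Let $\mathcal B_{ij}$ be the event that the minimizer of the rest changes when amplitude $\beta^\kappa$ is inserted at $i$, at $j$, or at both. The proof of Lemma 1(b) gives $P(\mathcal B_{ij})\le C\beta^\kappa\ln R$, and this event is independent of the variables at $i$ and $j$.

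If $i,j\in T_0$ and $y_i\ge\bar\gamma/4>G_{ij}\beta^\kappa$, then $\mathcal B_j$ can occur only if $\mathcal B_{ij}$ does. By Lemma 1(a) and Eq. (9), the expected number of pairs with $y_i\in[\bar\gamma/4,\bar\gamma/2]$ and a mismatch at $j$ is therefore at most
$$CNb^d(\beta^\theta\bar\gamma)^2\beta^\kappa\ln R\to0 .$$
Hence whp some true pair is triggering.

*Dynamics.* The expected number of pairs of sites of $S$ within distance $Cb$ that have a third site of $X$ within $\ell$ is at most $C\epsilon Nb^d(\beta^\theta\bar\gamma)^2\to0$. So whp the triggering pair is a whole cluster.

The distant field, $g_i$, $g_j$ and $|W_{ij}|\mu_i\le\sqrt{W_{ii}W_{jj}}\,\mu_i$ are each at most $\epsilon\bar\gamma\ll\Delta$. Site $i$ therefore flips before $j$, within $2\epsilon\bar\gamma$ of $x_i\le3\bar\gamma/4$. Immediately afterwards,
$$\tau_j-u_jw_j\ge\Delta/3-5\epsilon\bar\gamma>0 .$$
The event is an avalanche. ∎

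For the smooth-well values and the Eshelby kernel in two dimensions, the results compare with Ref. [11] as follows. The numerical constants are for ground-state preparation.

| Quantity | Simulation [11] | Present model, $R\to\infty$ |
|---|---|---|
| $\gamma_e$ | $R^{-1.09\pm0.02}$ | $R^{-6/5}$ |
| $\gamma_p$ | $R^{-0.86\pm0.04}$ | $R^{-6/5}$ |
| $\gamma_p/\gamma_e$ | grows with $R$ | Eq. (14); ratio of medians $1.82$ |
| Reversible fraction of early events | not given | $2^{-2/3}$ |
| Recovered inelastic strain | not given | $1/2$ |
| Onset of collective events | associated with $\gamma_p$ | $R^{-3/4+o(1)}$ |

By Theorems 2 and 3, about $R^{3/4}$ irreversible events, up to logarithms, occur before the first avalanche. Every one of them is a single flip.

The theorems do not contradict the fits of Ref. [11] within their measured range. The example shown there has $\gamma_p=0.145$ at $R=11$, which is far from the small-strain limit. They do show that, in this model, unequal exponents cannot persist at large $R$, for any coupling strength or admissible wall.

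The model is scalar, has two states per site, and is prepared by minimization. We have not proved that a Lennard-Jones glass obeys the same laws. Equation (14) and the geometric law offer a direct test, because they involve no unknown strain scale.

## 4. Conclusion

In summary, we have determined the small-strain limit of the anelasticity to plasticity transition for frustrated soft spots with long-range coupling inside a frozen matrix. The elastic and anelastic limits share the exponent $d/(1+\theta)$, and their ratio has an explicit limit law. The reversible fraction of events is at most $2^{-\theta}$, with equality for ground-state preparation. This fraction persists at all larger strains that vanish as a power of the system size.

In this model, an early event is plastic when its own hysteresis loop is wider than the strain that triggers it. No cooperation between sites is needed. Avalanches begin at a separate and parametrically larger strain, which for the smooth-well values in two dimensions is $R^{-3/4}$ up to logarithms.
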